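\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\zf}{\operatorname{ZF}}
\newcommand{\zfc}{\operatorname{ZFC}}
\newcommand{\ufl}{\operatorname{UL}}
\newcommand{\clop}{\operatorname{Clop}}
\newcommand{\infl}{\operatorname{Inf}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\fm}{\mathfrak{M}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\ft}{\mathfrak{T}}
\newcommand{\ii}{\mathfrak{I}}
\newcommand{\cc}{\mathcal{C}}
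\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A dichotomy for promise compactness principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For finite relational structures $\fa\rightarrow\fb$, the promise compactness principle $K_{(\fa,\fb)}$ says that a structure maps homomorphically to $\fb$ as soon as all its finite substructures map to $\fa$. Bodor proved that this principle is equivalent to the ultrafilter lemma over $\zf$ when $(\fa,\fb)$ has no Ol\v{s}\'{a}k polymorphism.

We determine exactly when the equivalence holds. We define an explicit family of minor conditions, the tower conditions. If the polymorphisms of $(\fa,\fb)$ violate one of them, then $K_{(\fa,\fb)}$ is equivalent to the ultrafilter lemma. All the remaining promise compactness principles hold together in a single model of $\zf$ in which the ultrafilter lemma fails.
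\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A \emph{template} is a pair $(\fa,\fb)$ of finite relational structures of the same signature such that $\fa\rightarrow\fb$, that is, $\fa$ has a homomorphism to $\fb$. Its \emph{promise compactness principle} $K_{(\fa,\fb)}$ is the following statement.
\begin{itemize}
\item \emph{If all finite substructures of a structure $\ii$ have a homomorphism to $\fa$, then $\ii$ has a homomorphism to $\fb$.}
\end{itemize}
Over $\zf$ each of these principles follows from the ultrafilter lemma ($\ufl$). In this article we characterise the templates for which the converse holds.

\subsection{Known results}

The case $\fa=\fb$ is well understood. L\"auchli~\cite{lauchli} showed that $K_{(K_3,K_3)}$ implies $\ufl$, where $K_n$ is the clique on $n$ vertices. K\'atay, T\'oth and Vidny\'anszky~\cite{ktv} extended this to every $\fa$ without a cyclic polymorphism, and they found one model in which $\ufl$ fails and $K_{(\fa,\fa)}$ holds for all other $\fa$. The weaker principles are studied in~\cite{rtw,tardif,lsstz}.

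The promise version was introduced by Bodor, who proved the following.

\begin{theorem}[\cite{bodor}, Theorem 1.6]\label{thm:bodor}
If a template $(\fa,\fb)$ has no Ol\v{s}\'{a}k polymorphism, then $K_{(\fa,\fb)}$ is equivalent to $\ufl$ over $\zf$.
\end{theorem}

This applies to $(K_3,K_5)$ but not to $(K_3,K_6)$. Bodor conjectured that the conclusion holds for all $(K_3,K_c)$, and Tardif~\cite{tardif} poses the same problem. The corresponding promise constraint satisfaction problems (PCSPs) have recently been shown to be NP-hard~\cite{openai,fmw}. In the other direction, Bodor noted that $K_{(\fa,\fb)}$ holds in the model of~\cite{ktv} if $\fa\rightarrow\fs\rightarrow\fb$ for a \emph{finite} structure $\fs$ with a cyclic polymorphism. He asked what happens for the template $(\ft,H_2)$ of 1-in-3 versus not-all-equal satisfiability, for which there is no such $\fs$.

\subsection{The dichotomy}

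Let $F$ be the free group on $g_1,g_2,\dots$ and let $F_n=\langle g_1,\dots,g_n\rangle$. Let $U_n$ be a copy of $F_n$, with identity element $1_n$. The group $F$ acts on $U_n$ by left multiplication, the generators $g_m$ with $m>n$ acting trivially. We write $U$ for the disjoint union of the \emph{levels} $U_1,U_2,\dots$. For $p\in U_n$ and $t\in\Z$ we put $p+t\coloneqq pg_n^t$, so that $g(p+t)=gp+t$ for all $g\in F$. Let
\[
X\coloneqq\{x\colon U\rightarrow\{0,1,2\}\mid x(p+1)\neq x(p)\text{ for all }p\in U\}.
\]
For a finite $W\subseteq U$ let $X_W$ be the set of restrictions to $W$ of the elements of $X$.

\begin{definition}\label{def:tower}
The \emph{tower condition} $\Sigma_W$ asks for an operation $f$, with argument places indexed by $X_W$, which satisfies the identities
\[
f\bigl((v_{x|_{W_g}})_{x\in X_W}\bigr)\approx f\bigl((v_{(x\circ g)|_{W_g}})_{x\in X_W}\bigr)\qquad(g\in F).
\]
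Here $W_g\coloneqq W\cap g^{-1}W$, and the $v$'s are variables. A template \emph{satisfies} $\Sigma_W$ if it has such a polymorphism.
\end{definition}

All these identities follow from those with $g=p'p^{-1}$, where $p,p'\in W$ lie in the same level. Hence $\Sigma_W$ is a minor condition which can be computed from $W$. For $W=\{1_1,1_1+1\}$ it is the 6-ary Siggers identity. Our main result is the following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(1)]
\item\label{it:hard} $(\zf)$ Suppose that the template $(\fa,\fb)$ violates some tower condition. Then every Boolean algebra $\cc$ whose Boolean power $\fa[\cc]$ maps to $\fb$ has an ultrafilter, and $K_{(\fa,\fb)}$ is equivalent to $\ufl$.
\item\label{it:easy} Every model of $\zfc$ has a symmetric extension in which $\ufl$ fails and $K_{(\fa,\fb)}$ holds for every template that satisfies all tower conditions.
\end{enumerate}
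\end{theorem}

\begin{corollary}\label{cor:provable}
Assume that $\zf$ proves no false $\Sigma^0_1$ sentence. Then $\zf$ proves $K_{(\fa,\fb)}\leftrightarrow\ufl$ if and only if $(\fa,\fb)$ violates some tower condition. Moreover, a set of promise compactness principles implies $\ufl$ over $\zf$ only if one of its members does.
\end{corollary}

The criterion can be applied in both directions.

\begin{theorem}\label{thm:appl}
\leavevmode
\begin{enumerate}[(1)]
\item\label{it:apphard} A template violates some tower condition if it has no Ol\v{s}\'{a}k polymorphism, or has no Siggers polymorphism, or consists of two non-bipartite loopless graphs.
\item\label{it:appeasy} A template $(\fa,\fb)$ satisfies all tower conditions if $\fa\rightarrow\fs\rightarrow\fb$ for a possibly infinite structure $\fs$ with a Siggers polymorphism. This is the case for $(\ft,H_2)$.
\end{enumerate}
\end{theorem}

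Thus Theorem~\ref{thm:main} contains Theorem~\ref{thm:bodor} and confirms Bodor's conjecture, and it shows that $K_{(\ft,H_2)}$ is strictly weaker than $\ufl$.

\subsection{Methods}

For part~\ref{it:hard} we show that a Boolean algebra without ultrafilters satisfies a loop lemma, and we use a saturated model to turn the loops into an action of $F$. The analytic step, Lemma~\ref{lem:lists}, adapts an idea from the hardness proof in~\cite{openai}: a colouring gives a Lipschitz function on a torus, and Austin's junta theorem~\cite{austin}, applied to weighted sums over several layers, gives bounded lists. Bounded lists along chains of minors also underlie~\cite{bk} and~\cite{bodor}.

The model of~\cite{ktv} relies on cyclic polymorphisms and on composing them, and neither is available to us in part~\ref{it:easy}. Instead we prove that a solution of an $F$-invariant instance can be made $F$-invariant, at the price of distorting the instance. We then force with a Boolean algebra on which every such distortion can be undone. This algebra is the range of a minimal idempotent, in the spirit of Hrushovski's cores~\cite{hrushovski}.

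\subsection*{Outline of the paper}

Section~\ref{sect:prelims} fixes notation and lists the results that we quote. Section~\ref{sect:loops} contains the loop lemma. In Section~\ref{sect:tower} we give equivalent forms of the tower conditions and prove Theorem~\ref{thm:main}\ref{it:hard}. Section~\ref{sect:invariant} is the combinatorial part of the proof of Theorem~\ref{thm:main}\ref{it:easy}, and Section~\ref{sect:model} is its set theoretical part. Applications follow in Section~\ref{sect:appl} and open problems in Section~\ref{sect:open}.

\section{Preliminaries}\label{sect:prelims}

We work in $\zfc$, except in statements marked $(\zf)$. Structures are nonempty, and signatures are finite with positive arities. We write $[n]=\{1,\dots,n\}$, and $V^{\leq k}$ is the set of tuples from $V$ of length at most $k$. A group acting on a set acts on the functions on that set by $gx=x\circ g^{-1}$. The \emph{limit} of a family indexed by a directed set is its pointwise limit along a fixed ultrafilter which contains all final segments; the values will always range over a finite set.

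\subsection{Polymorphisms and Boolean powers}

A \emph{polymorphism} of $(\fa,\fb)$ is a homomorphism $\fa^S\rightarrow\fb$ with $S$ finite and nonempty; see~\cite{bbko} for background. A 6-ary operation is \emph{Siggers} if $f(x,y,x,z,y,z)\approx f(y,x,z,x,z,y)$, and \emph{Ol\v{s}\'{a}k} if $f(x,x,y,y,y,x)\approx f(x,y,x,y,x,y)\approx f(y,x,x,x,y,y)$.

All Boolean algebras have $0\neq1$. Over $\zf$, the statement that each of them has an ultrafilter is equivalent to $\ufl$~\cite{jech}. A \emph{partition} of a Boolean algebra $\cc$ is a finite set of pairwise disjoint nonzero elements, its \emph{cells}, with join $1$. For a set $D$ let $D[\cc]$ be the direct limit of the sets $D^P$, where $P$ runs over the partitions ordered by refinement. If $\cc$ is an algebra of sets, then $D[\cc]$ consists of the $\cc$-measurable $D$-valued functions with finite range. If $D$ is finite, an element of $D[\cc]$ is coded by a $D$-tuple from $\cc$.

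The \emph{Boolean power} $\fa[\cc]$ is the direct limit of the structures $\fa^P$. Its finite substructures map to $\fa$, so $K_{(\fa,\fb)}$ implies $\fa[\cc]\rightarrow\fb$. A homomorphism $\cc\rightarrow\cc'$ induces a homomorphism $\fa[\cc]\rightarrow\fa[\cc']$.

\begin{definition}
Let a group $G$ act on a Boolean algebra $\cc$. An object built from $\cc$ is \emph{supported} if it is fixed by the pointwise stabiliser of a finite subset of $\cc$. We call $(\cc,G)$ \emph{pointless} if no ultrafilter of $\cc$ is supported.
\end{definition}

For the trivial group this just means that $\cc$ has no ultrafilter.

\subsection{Quoted results}

Besides Ramsey's theorem and basic facts on saturated models and symmetric extensions, we use the following.

\begin{itemize}
\item \emph{Austin's theorem}~\cite[Theorem 1.1]{austin}. For all $\lambda,\eps>0$ there is $q$ such that, for every finite $S$ and every $f\colon[0,1]^S\rightarrow\R$ which is $\lambda$-Lipschitz for the maximum metric, $f$ is within $\eps$ in $L^1$ of its conditional expectation given some $q$ or fewer coordinates.
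\item \emph{The topological Radon theorem}~\cite{bb}. For every continuous map from the $(m+1)$-dimensional simplex to $\R^m$ there are two disjoint faces whose images meet.
\item \emph{Gallai's theorem}~\cite{grs}. For all $N,e,k\geq1$ there is $L$ such that every $k$-colouring of $\{0,\dots,L\}^N$ is constant on a subset of the form $u+d\{0,\dots,e\}^N$ with $d\geq1$.
\item \emph{Ellis's theorem}~\cite{hs}. Let $\cs$ be a monoid with a compact Hausdorff topology in which all maps $x\mapsto xa$ are continuous. Then there is an idempotent $e$ such that $\cs e$ is a minimal left ideal.
\end{itemize}

\section{Loops from the absence of ultrafilters}\label{sect:loops}

The goal of this section is the following statement.

\begin{proposition}[$\zf$]\label{prop:loop}
Let $(\cc,G)$ be pointless, let $M,N,k\geq1$, and let $c\colon\Z_N[\cc]\rightarrow[k]$ be supported. Then there are $a,a'\in\Z_N[\cc]$ such that $c(a)=c(a')$ and all values of $a'-a$ lie in $\{M,M+1\}$.
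\end{proposition}

\subsection{Lists from Lipschitz functions}

We give $\R^k$ the $\ell^1$-norm. A map $\varphi\colon[0,1]^S\rightarrow\R^k$ is called $\lambda$-Lipschitz if each of its components is. For $p\in S$ the \emph{influence} $\infl_p(\varphi)$ is the expected value of $\|\varphi(x)-\varphi(x')\|$, where $x$ is uniform and $x'$ arises from $x$ by resampling coordinate $p$. We need two facts about $\lambda$-Lipschitz maps.
\begin{enumerate}[label=(I\arabic*)]
\item\label{it:total} $\sum_p\infl_p(\varphi)\leq k\lambda$.
\item\label{it:junta} For every $\eps>0$ there is a rational $\delta=\delta(k,\lambda,\eps)>0$ such that $\varphi$ is within $\eps$ in $L^1$ of a map which depends only on the coordinates of influence at least $\delta$.
\end{enumerate}
The first holds because $\infl_p(\varphi)\leq\int\|\partial_p\varphi\|$, and the gradient of each component has $\ell^1$-norm at most $\lambda$ almost everywhere. For the second, apply Austin's theorem with $\eps/2k$ to each component. Then average out those of the $q$ coordinates whose influence is below $\delta$. This costs at most $q\delta$ per component, so any $\delta\leq\eps/2kq$ works.

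Let $\T=\R/\Z$. We regard functions on $\T^S$ also as functions on $[0,1]^S$. A \emph{chain} is a sequence $S_1\leftarrow\dots\leftarrow S_l$ of surjections between finite nonempty sets. It gives inclusions $\T^{S_1}\subseteq\dots\subseteq\T^{S_l}$.

\begin{lemma}[$\zf$]\label{lem:lists}
For all integers $k,\lambda\geq1$ there are $r,d\geq1$ and an isomorphism-invariant rule which assigns a subset of $S_1$ of size at most $d$, called the list, to every chain of length $l\leq r$ together with a $\lambda$-Lipschitz map $\T^{S_l}\rightarrow\R^k$, such that the following holds.

Consider a chain of length $r$, a $\lambda$-Lipschitz map $\varphi\colon\T^{S_r}\rightarrow\R^k$, and a constant $\alpha\in\T$ with $\|\varphi(a+\alpha)-\varphi(a)\|\geq1$ for all $a$. For $\emptyset\neq I\subseteq[r]$ let $J_I\subseteq S_{\min I}$ be the list of the subchain indexed by $I$, with the restriction of $\varphi$. Then there are $I,I'$ with $\max I<\min I'$ such that the images of $J_I$ and $J_{I'}$ in $S_1$ meet.
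\end{lemma}

\begin{proof}
The rule below is explicit in terms of finitely many rational constants. Once these are fixed the assertion is $\Pi^1_1$, so by Shoenfield absoluteness we may use choice in its proof.

\emph{The constants.} Put
\[
\eta\coloneqq\delta(k,\lambda,1/3),\quad D\coloneqq\lceil2k\lambda/\eta\rceil,\quad s\coloneqq2D+1,\quad n\coloneqq\lceil4k\lambda s/\eta\rceil.
\]
A \emph{profile} is a vector $w\in\{0,1/n,\dots,1\}^r$ with maximum $1$ and support of size at most $s$. Two pairs of profiles have the same \emph{order type} if the increasing bijection between the unions of their supports carries one pair to the other. By Ramsey's theorem we can choose $r$ with the following property. For every equivalence relation on profiles there is $H\subseteq[r]$ of size $2s$ such that, for profiles supported in $H$, equivalence depends only on the order type of the pair. Finally, fix a rational $\eps>0$ with $2\eps(n+1)^r<\eta$.

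\emph{The rule.} For $\xi=(\xi_j)_j\in\prod_j[0,1]^{S_j}$ and a profile $w$ let
\[
b_w(\xi)\coloneqq\sum_jw_j\xi_j\in\T^{S_r},\qquad\psi_w(\xi)\coloneqq\varphi(b_w(\xi)).
\]
The map $\psi_w$ is $s\lambda$-Lipschitz and involves only the sets $S_j$ with $w_j\neq0$. Let $J_I$ be the image in $S_{\min I}$ of the coordinates that have influence at least $\delta(k,s\lambda,\eps)$ on some $\psi_w$ such that $w$ has support $I$. This set depends only on the subchain and the restricted map, and its size is bounded by~\ref{it:total}. For $w$ with support $I$ we write $J(w)$ for the image of $J_I$ in $S_1$.

\emph{Choosing from the lists.} For $b\in\T^{S_r}$ define $\varphi_b\colon\T^{S_1}\rightarrow\R^k$ by $\varphi_b(u)=\varphi(b+u)$. By the assumption on $\alpha$, this map has $L^1$-distance at least $1/2$ from every constant. So by~\ref{it:junta} some coordinate has influence at least $\eta$ on it.

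Fix a profile $w$ and an index $j$ with $w_j=1$. For $u\in\T^{S_1}$ let $\xi+u$ be the result of adding $u$ to $\xi_j$ modulo $1$. This operation preserves the measure, and $\varphi_{b_w(\xi)}(u)=\psi_w(\xi+u)$. Let $\psi'$ be the $\eps$-approximation of $\psi_w$ given by~\ref{it:junta}. Then $\psi'(\xi+u)$ does not depend on the coordinates of $u$ outside $J(w)$. Therefore
\[
\max_{p\notin J(w)}\infl_p(\varphi_{b_w(\xi)})\leq2\int\|(\psi_w-\psi')(\xi+u)\|\,du,
\]
and the mean of the right-hand side over $\xi$ is at most $2\eps$. By the choice of $\eps$ we can fix one $\xi$ for which the left-hand side is less than $\eta$ for all profiles. For each profile $w$ we can then pick $\kappa(w)\in J(w)$ with influence at least $\eta$ on $\varphi_{b_w(\xi)}$. Take $H$ for the equivalence relation $\kappa(w)=\kappa(w')$.

\emph{Disjoint supports.} Let $H'$ consist of the first, third, fifth, \dots\ element of $H$. The space $\{w\in[0,1]^{H'}\mid\max w=1\}$ is homeomorphic to the $2D$-dimensional simplex by a map that preserves supports. Triangulate it by subdividing the cubes of the grid of mesh $1/n$ without adding vertices. If $w,w'$ are vertices of one simplex, then $b_w(\xi)$ and $b_{w'}(\xi)$ are at distance at most $s/n$, so the corresponding influences differ by at most $2k\lambda s/n\leq\eta/2$. By~\ref{it:total}, $\kappa$ takes at most $D$ values on the vertices of each simplex.

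Place the elements of $S_1$ in $\R^{2D-1}$ so that any $2D$ or fewer of them are affinely independent, and extend $\kappa$ linearly. By the topological Radon theorem, two points with disjoint supports have the same image. By affine independence, $\kappa$ takes a common value on the vertices of the smallest simplices containing these two points. So there are profiles $w,w'$ with disjoint supports in $H'$ and $\kappa(w)=\kappa(w')$.

\emph{Separated supports.} Move any one nonzero entry of $w$ to the next element of $H$. This does not change the order type of the pair $(w,w')$, so it does not change $\kappa(w)$. Now consider the profiles supported in $H$ which have the same sequence of nonzero entries as $w$. By the choice of $H$, moving one entry of such a profile within $H$, without passing another entry, never changes $\kappa$. Hence $\kappa$ is constant on these profiles. One of them is supported in the first half of $H$ and another in the second half. Their supports are the required $I$ and $I'$.
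\end{proof}

\subsection{Separating the lists}

Let $(\cc,G)$ be pointless. A set $\cl$ of tuples of nonzero elements of $\cc$, all of the same length, is \emph{fine} if it is supported and, for every partition $Q$, it contains a tuple each of whose entries lies below a cell of $Q$.

\begin{lemma}[$\zf$]\label{lem:fine}
For every $m$, a fine set contains $m$ tuples with pairwise disjoint joins.
\end{lemma}

\begin{proof}
For a fine set $\cl$ let $\cl[i,b]$ be the set of its tuples whose $i$th entry lies below $b$. The elements $b$ for which $\cl[i,b]$ is not fine form a supported proper ideal. To see closure under joins, take a common refinement of the partitions witnessing that $b_1$ and $b_2$ belong to it, in which $b_1$ is a join of cells. The ideal is not prime, so $\cl[i,b]$ and $\cl[i,\neg b]$ are both fine for some $b$. If $\cl'$ is fine as well, then for any $j$ one of $\cl'[j,b]$ and $\cl'[j,\neg b]$ is fine. We can thus shrink $\cl$ and $\cl'$ to fine sets such that all $i$th entries of the first are disjoint from all $j$th entries of the second. Start with $m$ copies of the given set, do this for every pair of copies and all $i,j$, and pick one tuple from each resulting set.
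\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
Suppose that there are no such $a,a'$. Give $a\in\T[\cc]$ the colour $c(\lfloor Na\rfloor)$, and let $\alpha=(M+\frac12)/N$. In the maximum metric, $a+\alpha$ has distance at least $1/(2N)$ from the colour class of $a$. For $q\in[k]$ let $\varphi_q(a)$ be the minimum of $1$ and $2N$ times the distance of $a$ from the $q$th colour class (and $1$ if the class is empty). Then $\varphi=(\varphi_q)_q$ is supported and $2N$-Lipschitz, and $\|\varphi(a+\alpha)-\varphi(a)\|\geq1$ for all $a$.

Take $r,d$ from Lemma~\ref{lem:lists} and put $e\coloneqq2^rd$. Every sequence $P_1,\dots,P_i$ of successively finer partitions with $i\leq r$ is a chain, and $\varphi$ gives it lists $J_I$ for $\emptyset\neq I\subseteq[i]$. We construct a chain that contradicts the lemma.

A \emph{1-gadget} is a partition, which is also its root and its only branch. The \emph{shadow} of an $i$-gadget is the join, over all its branches $(P_1,\dots,P_i)$ and all $I\subseteq[i]$, of the cells of $P_1$ that lie above a member of $J_I$. An \emph{$(i+1)$-gadget} consists of $e+1$ many $i$-gadgets with pairwise disjoint shadows, and a root partition $P$ which refines their roots. Its branches are their branches followed by $P$. The shadow of an $i$-gadget is thus a join of at most $e_i\coloneqq e(e+1)^{i-1}$ cells.

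We claim that for every $i\leq r$ and every partition $Q$ there is an $i$-gadget all of whose partitions refine $Q$. This is clear for $i=1$. Assume it for $i$ and fix $Q$. The $e_i$-tuples of nonzero elements whose join lies above the shadow of such an $i$-gadget form a fine set. Lemma~\ref{lem:fine} yields $e+1$ of these gadgets with disjoint shadows, and we add a common refinement as the root.

Now take an $r$-gadget and select a branch, starting from the root. Suppose that $P_{i+1},\dots,P_r$ have been selected. The lists $J_{I'}$ with $\min I'>i$ have at most $e$ members in total. Each member lies below a cell of $P_{i+1}$, so it meets the shadow of at most one of the $e+1$ available $i$-gadgets. Continue in a gadget whose shadow is not met. In the resulting chain, $J_I$ and $J_{I'}$ have disjoint images in $P_1$ whenever $\max I<\min I'$. This contradicts Lemma~\ref{lem:lists}.
\end{proof}

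\section{Tower conditions and invariant homomorphisms}\label{sect:tower}

For $M\geq1$ let
\[
\Theta_M\coloneqq\{\theta\colon U\rightarrow\Z\mid\theta(p+1)-\theta(p)\in\{M,M+1\}\text{ for all }p\in U\},
\]
and let $\ch_M$ be the algebra of all subsets of $\Theta_M$ that depend on finitely many coordinates. The group $F$ acts on $\ch_M$ and on the algebra $\clop(X)$ of clopen subsets of $X$. We view $U_n$ as the Cayley tree of $F_n$, with edges $\{p,pg_i\}$ for $i\leq n$. The sets $p+\Z$ are called \emph{lines}.

\begin{theorem}\label{thm:equiv}
For a template $(\fa,\fb)$ the following are equivalent.
\begin{enumerate}[(1)]
\item\label{it:tower} It satisfies all tower conditions.
\item\label{it:clop} There is an $F$-invariant homomorphism $\fa[\clop(X)]\rightarrow\fb$.
\item\label{it:pointless} There is a $G$-invariant homomorphism $\fa[\cc]\rightarrow\fb$ for some pointless $(\cc,G)$.
\item\label{it:theta} For every $M\geq1$ there is an $F$-invariant homomorphism $\fa[\ch_M]\rightarrow\fb$.
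\end{enumerate}
The implication from~\ref{it:pointless} to~\ref{it:tower} holds in $\zf$.
\end{theorem}

\begin{proof}
The elements of $\fa[\clop(X)]$ that depend only on the coordinates in $W$ form a copy of $\fa^{X_W}$. A homomorphism $f$ from this copy to $\fb$ satisfies $\Sigma_W$ exactly when $f(ga)=f(a)$ for all $g$ and all $a$ that depend only on $W_g$. So~\ref{it:clop} gives~\ref{it:tower} by restriction, and~\ref{it:tower} gives~\ref{it:clop} by taking the limit over $W$.

Any finitely many clopen sets are fixed by $g_n$ for large $n$. Also, $g_n$ fixes no point of $X$, since $(g_nx)(1_n+1)=x(1_n)$. So $(\clop(X),F)$ is pointless, and~\ref{it:clop} implies~\ref{it:pointless}. Reduction modulo $3$ maps $\Theta_1$ to $X$ and induces an equivariant homomorphism $\clop(X)\rightarrow\ch_1$. Hence~\ref{it:theta} implies~\ref{it:clop}.

Assume~\ref{it:pointless}, with a homomorphism $c$. Let $\fm$ be the expansion of $\cc$ by finitely many relations coding $c$. Then $G$ acts on $\fm$ by automorphisms, so every colouring that is definable with parameters is supported. The conclusion of Proposition~\ref{prop:loop} for definable colourings is a first-order scheme, and it belongs to the theory $\mathrm{Th}(\fm)$. From now on we use only this theory. If we started in $\zf$, we continue in $L[\mathrm{Th}(\fm)]$, where choice holds. As~\ref{it:tower} is arithmetical, this will prove the last assertion.

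Replace $\fm$ by a model of its theory which is $\kappa$-saturated and strongly $\kappa$-homogeneous for some $\kappa>2^{\aleph_0}$, and keep the names $\cc$ and $c$. Fix $M$. To prove~\ref{it:theta} it suffices to find an action of $F$ on $\fm$ and an equivariant homomorphism $\ch_M\rightarrow\cc$.

We proceed level by level. Fix $n$ and write $1=1_n$. For $W\subseteq U_n$ let $\ch(W)$ consist of the sets in $\ch_M$ that depend only on $W\cup U_1\cup\dots\cup U_{n-1}$. Suppose that $g_1,\dots,g_{n-1}$ already act on $\fm$ and that $h\colon\ch(\emptyset)\rightarrow\cc$ is equivariant for them. We will let $g_n$ act by an automorphism which fixes the range of $h$ pointwise, and we will extend $h$ to an $F_n$-equivariant homomorphism on $\ch(U_n)$. Since $g_n$ acts trivially on $\ch(\emptyset)$, the union over all $n$ is then $F$-equivariant.

\emph{Step 1: gluing.} Let $h_1,\dots,h_l$ be homomorphisms from subalgebras of $\ch_M$ to $\cc$ such that
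\[
\bigcap_iC_i=\emptyset\quad\text{implies}\quad\bigwedge_ih_i(C_i)=0.\tag{$*$}
\]
Then they have a common extension to $\ch_M$. Indeed, $(*)$ gives an extension to the subalgebra generated by their domains. A homomorphism on a finite Boolean algebra extends to any larger finite one, and saturation does the rest.

Condition $(*)$ holds if $h_i$ is defined on $\ch(W_i)$, where the $W_i$ are finite subtrees any two of which intersect in the same nonempty set $W_0$, and the $h_i$ agree on $\ch(W_0)$. To see this, let $C_i'\in\ch(W_0)$ be the set of those $\theta$ which agree with some element of $C_i$ on $W_0$ and on the lower levels. If $\theta\in\bigcap C_i'$, then the witnesses $\theta_i\in C_i$, restricted to $W_i$, fit together on the subtree $\bigcup W_i$, and the result extends to an element of $\bigcap C_i$. So $\bigcap C_i=\emptyset$ implies $\bigcap C_i'=\emptyset$, and then $\bigwedge h_i(C_i)\leq\bigwedge h_i(C_i')=0$. The same argument works for $W_0=\emptyset$, $W_1=\{1\}$ and $W_2=\{g_i\}$ with $i<n$, since these two points lie on different lines.

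\emph{Step 2: the action of $g_n$.} We claim that $h$ has extensions $h',h''\colon\ch(\{1\})\rightarrow\cc$ which, viewed as tuples indexed by $\ch(\{1\})$, have the same type in $\fm$, and such that $h'(C)\wedge h''(C')=0$ whenever $C\cap g_nC'=\emptyset$.

By saturation it is enough to treat a finite subalgebra $\mathcal{F}$ of $\ch(\{1\})$ and a finite set $\Delta$ of formulas. Let $\vartheta$ range over the restrictions of elements of $\Theta_M$ to the lower levels. For $t\in\Z$ let $C(\vartheta,t)$ be the atom of $\mathcal{F}$ that contains all $\theta\supseteq\vartheta$ with $\theta(1)=t$. In the sequence $(C(\vartheta,t))_t$, some block of $M+2$ consecutive terms recurs within a distance that is bounded independently of $\vartheta$. Repeat the part between the two occurrences periodically. For a common period $N$ we get sequences $\sigma_\vartheta$ of atoms, indexed by $\Z_N$, such that every block of $M+2$ consecutive terms of $\sigma_\vartheta$ occurs in $(C(\vartheta,t))_t$. If we always take the least such sequence, then $\vartheta\mapsto\sigma_\vartheta$ is $\ch(\emptyset)$-measurable. So $h$ turns it into a locally constant function $x\mapsto\sigma_x$ on the Stone space of $\cc$.

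For $a\in\Z_N[\cc]$ define a homomorphism $h_a\colon\mathcal{F}\rightarrow\cc$ by
\[
h_a(C)\coloneqq\{x\mid\sigma_x(a(x))\subseteq C\}.
\]
It agrees with $h$ on $\mathcal{F}\cap\ch(\emptyset)$, because for $C$ in this algebra the terms of $\sigma_\vartheta$ lie in $C$ exactly when the extensions of $\vartheta$ do. Colouring $a$ by the $\Delta$-type of $h_a$ is definable with parameters. So there are $a,a'$ of the same colour such that $a'-a$ has values in $\{M,M+1\}$. For every $x$ the pair $(\sigma_x(a(x)),\sigma_x(a'(x)))$ has the form $(C(\vartheta,t),C(\vartheta,t'))$ with $t'-t\in\{M,M+1\}$, and then $C(\vartheta,t)\cap g_nC(\vartheta,t')\neq\emptyset$. Thus $h_a$ and $h_{a'}$ are as required, which proves the claim.

Let $g_n$ act by an automorphism of $\fm$ which carries $h'$ to $h''$. It fixes the range of $h$ pointwise.

\emph{Step 3: the extension.} For $g\in F_n$ the \emph{$g$-translate} of a homomorphism $f\supseteq h$ on $\ch(W)$ is the homomorphism $gfg^{-1}\supseteq h$ on $\ch(gW)$. Let $N_j$ be the ball of radius $j$ around $1$ in $U_n$, and let $N_j^i=N_j\cup g_iN_j$ for $i\leq n$. We construct an increasing sequence of homomorphisms $f_j$ on $\ch(N_j)$, together with homomorphisms $f_j^i$ on $\ch(N_j^i)$ that extend $f_j$ and its $g_i$-translate.

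Put $f_0=h'$. The maps $f_0^i$ exist by Step 1, where for $i=n$ condition $(*)$ comes from Step 2. Suppose that $f_j$ and all $f_j^i$ are given. The $2n$ subtrees $N_j^i$ and $g_i^{-1}N_j^i$ cover $N_{j+1}$, and any two of them intersect in $N_j$. By Step 1 the maps $f_j^i$ and their $g_i^{-1}$-translates have a common extension $f_{j+1}$. Next, $N_{j+1}\cap g_iN_{j+1}=N_j^i$, and both $f_{j+1}$ and its $g_i$-translate extend $f_j^i$. So Step 1 gives $f_{j+1}^i$. The union of the $f_j$ equals its $g_i$-translate for every $i\leq n$, so it is $F_n$-equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:hard}]
If $\fa[\cc]\rightarrow\fb$ and $\cc$ has no ultrafilter, then item~\ref{it:pointless} of Theorem~\ref{thm:equiv} holds for the trivial group, so all tower conditions are satisfied. This proves the first assertion. The second follows, since $K_{(\fa,\fb)}$ gives $\fa[\cc]\rightarrow\fb$ for every $\cc$.
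\end{proof}

\section{Making solutions invariant}\label{sect:invariant}

Let $Z\coloneqq\{1,2,\dots\}\times2^\omega$ and $V\coloneqq U\times Z$, with $F$ acting on the first factor. An element $(p,m,\ell)\in V$ has \emph{point} $p$, \emph{scale} $m$ and \emph{label} $\ell$. We make $V$ into an $F$-invariant graph by declaring $(p,m,\ell)$ and $(p+t,m,\ell')$ \emph{adjacent} when $m<|t|<2m$. For $p\in U_n$ let $\tau(p)$ be the exponent sum of $g_n$ in $p$, so that $\tau(p+t)=\tau(p)+t$. Then $\lfloor\tau(p)/m\rfloor$ modulo $3$ is a proper 3-colouring of $V$. This graph will witness the failure of $\ufl$. The labels play no role until Section~\ref{sect:model}.

In the next statement $\chi$ should be thought of as describing an instance, and the $y_i$ as a solution which need not be invariant.

\begin{proposition}\label{prop:invariant}
Suppose that $(\fa,\fb)$ satisfies all tower conditions. Let $\chi$ be an $F$-invariant finite colouring of $V^{\leq k}$, let $y_1,\dots,y_q\colon V^{\leq k}\rightarrow A$, and let $V_0\subseteq V$ be finite. Then there are $\Psi\colon V_0\rightarrow V$ and $s_1,\dots,s_q\colon V_0^{\leq k}\rightarrow B$ with the following properties.
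\begin{enumerate}[(i)]
\item\label{it:pres} $\Psi$ preserves labels and adjacency.
\item\label{it:inv} Each of $\chi\circ\Psi,s_1,\dots,s_q$ takes equal values on tuples from the same $F$-orbit.
\item\label{it:sol} Let $R$ be a relation symbol or equality, let $\bar a_1,\dots,\bar a_r\in V_0^{\leq k}$, and let $i_1,\dots,i_r\in[q]$. Suppose that $(y_{i_1}(\Psi'\bar a_1),\dots,y_{i_r}(\Psi'\bar a_r))\in R^\fa$ for every $\Psi'\colon V_0\rightarrow V$ with $\chi\circ\Psi'=\chi\circ\Psi$. Then $(s_{i_1}(\bar a_1),\dots,s_{i_r}(\bar a_r))\in R^\fb$.
\end{enumerate}
\end{proposition}

The idea is to reposition the points of each line according to some $\theta\in\Theta_M$, in such a way that $\chi$ does not notice $\theta$ and the $y_i$ depend on $\theta$ locally and equivariantly. An invariant homomorphism on $\fa[\ch_M]$ then removes the dependence on $\theta$.

\subsection{A Ramsey theorem for triangular matrices}

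A \emph{matrix} on a linearly ordered set $I$ is a family of integers $\rho=(\rho_j(i))_{i<j}$, where $i,j\in I$. We call $\rho_j$ its $j$th row. A subset $I'\subseteq I$ is \emph{closed} if, for every $i\in I\setminus I'$, the entry $\rho_j(i)$ is the same for all $j\in I'$ with $j>i$. Initial segments of closed sets are closed, and so are closed subsets of closed sets.

Let $\Lambda\subseteq\Z$ be finite and nonempty. A matrix on $\omega$ with entries in $\Lambda$ is \emph{dense} if every finite word over $\Lambda$ is an initial segment of some row. Dense matrices clearly exist. A dense matrix contains a copy of every finite matrix over $\Lambda$ on a closed set. Indeed, we can choose the rows one after another, prescribing the entries in the columns chosen so far and copying the other entries from the previous row.

The proof of the next lemma combines the end-homogeneity proof of Ramsey's theorem with a pigeonhole principle for dense sets, as in~\cite{hl}.

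\begin{lemma}\label{lem:ramsey}
Let $\rho$ be dense, and let the $k$-subsets of $\omega$ be finitely coloured. Then there is a closed $H\subseteq\omega$ with $\rho|_H\cong\rho$ such that the colour of a closed $k$-subset $I\subseteq H$ depends only on the isomorphism type of $\rho|_I$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Call $J\subseteq\omega$ \emph{dense above} a word $w$ if every extension of $w$ is an initial segment of $\rho_j$ for some $j\in J$. Such a set is dense above all extensions of $w$. If it is split into finitely many parts, then one part is dense above some extension of $w$.

We construct $H=\{h_0<h_1<\cdots\}$. At stage $n$ we have $h_0,\dots,h_{n-1}$ and a finite word $w$ with blanks at exactly these positions. For $\sigma\in\Lambda^n$ let $w[\sigma]$ be $w$ with the blanks filled by $\sigma$. We also have sets $J_\sigma$ for $\sigma\in\Lambda^n$, consisting of numbers greater than $h_0,\dots,h_{n-1}$, such that
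\begin{itemize}
\item $J_\sigma$ is dense above $w[\sigma]$, and $J_\sigma\subseteq J_{\sigma'}$ for all initial segments $\sigma'$ of $\sigma$;
\item for every $(k-1)$-subset $I$ of $\{h_0,\dots,h_{n-1}\}$, all sets $I\cup\{j\}$ with $j\in J_\sigma$ have the same colour $c_\sigma(I)$.
\end{itemize}
Stage $0$ is obtained by one splitting of $\omega$. Given stage $n$, choose $h_n\in J_{\rho_n}$ such that $\rho_{h_n}$ extends $w[\rho_n]$. Append to $w$ the remaining letters of $\rho_{h_n}$ and a new blank. Then go through all $\sigma\in\Lambda^{n+1}$. Split the elements $j>h_n$ of $J_{\sigma|_n}$ according to the colours of the sets $I\cup\{j\}$, and append letters to $w$ so that one part $J_\sigma$ becomes dense above $w[\sigma]$.

Outside $H$ all rows $\rho_{h_n}$ follow the word $w$, so $H$ is closed. Moreover $\rho_{h_n}(h_i)=\rho_n(i)$. Let $I\cup\{h_n\}\subseteq H$ be a closed $k$-set with largest element $h_n$. If $I=\emptyset$, its colour is $c_\emptyset(\emptyset)$. Otherwise let $h_m=\max I$. The colour is $c_\sigma(I)$, where $\sigma=(\rho_{h_n}(h_i))_{i\leq m}$. By closedness $\sigma$ agrees with the row $\rho_{h_m}$ outside $I$. So the colour is a function of $I$ and of $\rho_{h_n}|_I\in\Lambda^{k-1}$. Colour $I$ by the resulting function on $\Lambda^{k-1}$, and apply the induction hypothesis to $\rho|_H$.
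\end{proof}

\subsection{Realising matrices in the tower}

Let $\rho$ be a matrix on $I\subseteq\omega$ and let $(n_j)_{j\in I}$ be a strictly increasing sequence of levels. Define elements of $F$ recursively by
\[
\gamma_j\coloneqq\prod_{i<j}r_i^{\rho_j(i)},\qquad r_j\coloneqq\gamma_jg_{n_j}\gamma_j^{-1},
\]
where the indices in the product decrease from left to right. The \emph{realisation} of $\rho$ on these levels is the map
\[
\Phi\colon I\times\Z\times Z\rightarrow V,\qquad\Phi(j,t,z)\coloneqq(\gamma_j1_{n_j}+t,\,z).
\]
Note that $r_j\Phi(j,t,z)=\Phi(j,t+1,z)$, and that $r_j$ fixes all levels below $n_j$ pointwise.

\begin{lemma}\label{lem:gauge}
\leavevmode
\begin{enumerate}[(1)]
\item\label{it:gauge} Let $I$ be finite, let $e_i\in\Z$ for $i\in I$, and let $\Phi'$ realise the matrix $(\rho_j(i)+e_i)_{i<j}$ on the same levels. Then there is $g\in F$ with $\Phi'(j,t+e_j,z)=g\Phi(j,t,z)$ for all $j,t,z$.
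\item\label{it:closed} If $I'\subseteq I$ is finite and closed, then the restriction of $\Phi$ to $I'$ is an $F$-translate of the realisation of $\rho|_{I'}$ on the levels $(n_j)_{j\in I'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{it:gauge} we may assume that only one $e_i$ is nonzero. Let $g=r_i^{e_i}$. Then $\gamma_j'=\gamma_j$ for $j\leq i$. For $j>i$ we get $\gamma_j'=g\gamma_j$ and $r_j'=gr_jg^{-1}$ by induction, as the conjugations in the product cancel. Together with the remark before the lemma this proves the formula.

For~\ref{it:closed} discard the indices above $\max I'$. By~\ref{it:gauge} we may assume that $\rho_j(i)=0$ whenever $j\in I'$ and $i\notin I'$. Then the two recursions coincide on $I'$.
\end{proof}

Conversely, finite parts of $U$ give rise to matrices. Recall that free groups have bi-invariant linear orders, and fix one on each $F_n$. We order the points of $U$ first by level and then by these orders. We order the lines by comparing their unique points with $\tau=0$. Both orders are $F$-invariant. For lines this holds because $g\in F_n$ sends the line in $U_n$ represented by $p$ to the line represented by $gpg_n^{-\tau(g)}$.

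The quotient maps $F_{n'}\rightarrow F_n$ give equivariant maps $U_{n'}\rightarrow U_n$ for $n'\geq n$. Let $T<T'$ be lines with $T\subseteq U_n$. The image of $T'$ in $U_n$ is either a point or a line disjoint from $T$. We write $\pr_T(T')$ for the point of $T$ nearest to this image in the tree $U_n$.

A \emph{hull} is a finite set $W\subseteq U$ that is closed under the maps $U_{n'}\rightarrow U_n$ and meets every level in a subtree or not at all. The points of a tuple $\bar a$ from $V$ lie in a least hull $W(\bar a)$, and $W(g\bar a)=gW(\bar a)$. If $T<T'$ both meet a hull $W$, then $\pr_T(T')\in W$. So every $\theta\colon W\rightarrow\Z$ defines a matrix $\rho^\theta$ on the set of lines that meet $W$, namely
\[
\rho^\theta_{T'}(T)\coloneqq\theta(\pr_T(T')).
\]
If $W'\subseteq W$ is a smaller hull, then the lines that meet $W'$ form a closed set for $\rho^\theta$. Indeed, suppose that the line $T\subseteq U_n$ misses $W'$. The union of the lines that meet $W'\cap U_n$ is connected and disjoint from $T$, so all its points have the same nearest point on $T$. This union contains the image of every line $T'>T$ that meets $W'$.

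\begin{lemma}\label{lem:canon}
Let $y=(\chi,y_1,\dots,y_q)$ be as in Proposition~\ref{prop:invariant}. There is a function $\hat y=(\hat\chi,\hat y_1,\dots,\hat y_q)$, defined on all pairs $(\bar a,\theta)$ with $\bar a\in V^{\leq k}$ and $\theta\colon W(\bar a)\rightarrow\Z$, such that the following hold.
\begin{enumerate}[(a)]
\item\label{it:equi} $\hat y(g\bar a,\theta\circ g^{-1})=\hat y(\bar a,\theta)$ for all $g\in F$.
\item\label{it:real} Let $V_1\subseteq V$ be finite, let $W$ be a hull containing its points, and let $\theta\colon W\rightarrow\Z$. Then there is a label-preserving $\Psi\colon V_1\rightarrow V$ with $y(\Psi\bar a)=\hat y(\bar a,\theta|_{W(\bar a)})$ for all $\bar a\in V_1^{\leq k}$. Moreover, $\Psi(p,m,\ell)$ and $\Psi(p',m,\ell')$ are adjacent whenever $p,p'$ lie on one line and $m<|\theta(p)-\theta(p')|<2m$.
\item\label{it:const} $\hat\chi(\bar a,\theta)$ does not change if we add to $\theta$ a function which is constant on each line.
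\end{enumerate}
\end{lemma}

\begin{proof}
Fix $l\in\omega$ and finite nonempty sets $\Lambda\subseteq\Z$ and $Z_0\subseteq Z$. It suffices to treat hulls meeting at most $l$ lines, functions $\theta$ with values in $\Lambda$, and tuples from $U\times Z_0$. We can then take the limit over $(l,\Lambda,Z_0)$, because each instance of~\ref{it:equi}--\ref{it:const} involves finitely many values of $\hat y$.

By Ramsey's theorem there is an infinite set of levels with the following property. For each matrix over $\Lambda$ on a set $I$ of size at most $l$, with realisation $\Phi$ on levels from this set, the restriction of $\chi\circ\Phi$ to tuples from $I\times\Lambda\times Z_0$ does not depend on the choice of the levels. From now on let $\Phi$ be the realisation of a dense matrix $\rho$ over $\Lambda$ on this infinite set of levels. Applying Lemma~\ref{lem:ramsey} $l$ times, we find a closed $H$ with $\rho|_H$ dense such that, for closed $I\subseteq H$ of size at most $l$, the restriction of $y\circ\Phi$ to tuples from $I\times\Lambda\times Z_0$ depends only on the isomorphism type of $\rho|_I$. Here index sets of equal size are identified by the increasing bijection.

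Given $\theta\colon W\rightarrow\Lambda$, choose an isomorphism $j$ from $\rho^\theta$ onto a closed subset of $H$, and put
\[
\Psi(p,z)\coloneqq\Phi(j(p+\Z),\theta(p),z)\qquad(p\in W).
\]
For $W=W(\bar a)$ define $\hat y(\bar a,\theta)\coloneqq y(\Psi\bar a)$. By the choice of $H$ this does not depend on $j$. The order of the lines and the points $\pr_T(T')$ are respected by $F$, so~\ref{it:equi} follows. For a larger hull $W$ the lines meeting $W(\bar a)$ form a closed subset, so the restriction of $j$ to them is an admissible choice. This gives the equation in~\ref{it:real}, and the assertion on adjacency is clear from the definition of $\Phi$.

Finally, $\chi$ is $F$-invariant. By Lemma~\ref{lem:gauge}\ref{it:closed} and the choice of the levels, $\hat\chi(\bar a,\theta)$ can therefore be computed in the realisation of $\rho^\theta$ on the first few of our levels. Now~\ref{it:const} follows from Lemma~\ref{lem:gauge}\ref{it:gauge}.
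\end{proof}

\subsection{The proof of Proposition~\ref{prop:invariant}}

\begin{proof}
Let $W$ be a hull containing the points of $V_0$, and let $e\geq1$ bound the distance between any two points of $W$ on one line. By Ramsey's theorem choose $N\geq1$ with the following property. If, for each $\bar a\in V_0^{\leq k}$, the $|W(\bar a)|$-subsets of $[N]$ are coloured by $\operatorname{ran}(\chi)\times B^q$, then some set of size $|W|$ is homogeneous for all these colourings. By a \emph{marked tuple} we mean a pair $(\bar a,\iota)$, where $\bar a\in V_0^{\leq k}$ and $\iota\colon W(\bar a)\rightarrow[N]$ is strictly increasing.

\emph{Hiding $\theta$ from $\chi$.} Take $L$ from Gallai's theorem for $N$ and $e$, with the functions from marked tuples to $\operatorname{ran}(\chi)$ as colours. Put $\mu\coloneqq(L+1)!$, and let $a\mapsto a^\mu$ be the map on $V$ that multiplies the scale by $\mu$. Colour each $u\in\{0,\dots,L\}^N$ by the function
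\[
(\bar a,\iota)\mapsto\hat\chi(\bar a^\mu,\ \mu\tau+u\circ\iota).
\]
We obtain a monochromatic set $u+d\{0,\dots,e\}^N\subseteq\{0,\dots,L\}^N$. As $d\leq L$, the number $M\coloneqq\mu/d$ is an integer.

For $\theta\in\Theta_M$ and an injection $\iota$ from a subset of $W$ to $[N]$, let $\theta_\iota\coloneqq d\theta+u\circ\iota$. Along a line, $\theta-M\tau$ increases by $0$ or $1$ in each step. So, up to an additive constant on each line, it takes values in $\{0,\dots,e\}$ on $W$. Since $\iota$ is injective, we conclude that up to an additive constant on each line
\[
\theta_\iota=\mu\tau+u'\circ\iota\quad\text{for some }u'\in u+d\{0,\dots,e\}^N.\tag{$**$}
\]
By Lemma~\ref{lem:canon}\ref{it:const}, the value $\chi'(\bar a,\iota)\coloneqq\hat\chi(\bar a^\mu,\theta_\iota)$ does not depend on $\theta\in\Theta_M$.

\emph{Removing $\theta$ from the solution.} Let $c\colon\fa[\ch_M]\rightarrow\fb$ be an $F$-invariant homomorphism, given by Theorem~\ref{thm:equiv}. For a marked tuple define
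\[
s_i'(\bar a,\iota)\coloneqq c\bigl(\theta\mapsto\hat y_i(\bar a^\mu,\theta_\iota)\bigr).
\]
The argument of $c$ depends on finitely many coordinates of $\theta$, so it lies in $\fa[\ch_M]$. Suppose that $\bar a$ and $g\bar a$ both lie in $V_0^{\leq k}$. By Lemma~\ref{lem:canon}\ref{it:equi}, passing from $(\bar a,\iota)$ to $(g\bar a,\iota\circ g^{-1})$ replaces the argument of $c$ by its $g$-translate. So $s_i'$ takes the same value on these two marked tuples, and so does $\chi'$.

\emph{Removing the marking.} By the choice of $N$ there is $H\subseteq[N]$ of size $|W|$ such that $\chi'(\bar a,\iota)$ and $s_i(\bar a)\coloneqq s_i'(\bar a,\iota)$ do not depend on $\iota$ as long as its range lies in $H$. Let $\iota_0\colon W\rightarrow H$ be the increasing bijection. For $\theta\in\Theta_M$ apply Lemma~\ref{lem:canon}\ref{it:real} to $\{a^\mu\mid a\in V_0\}$ and $\theta_{\iota_0}$, and compose with $a\mapsto a^\mu$. This gives a label-preserving map $\Psi_\theta\colon V_0\rightarrow V$ such that, with $\iota_0$ restricted to $W(\bar a)$,
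\[
\chi(\Psi_\theta\bar a)=\chi'(\bar a,\iota_0)\qquad\text{and}\qquad s_i(\bar a)=c\bigl(\theta\mapsto y_i(\Psi_\theta\bar a)\bigr).
\]
Let $\Psi$ be any one of the maps $\Psi_\theta$. Then~\ref{it:inv} follows from the previous paragraph and the choice of $H$. Item~\ref{it:sol} holds because $\chi\circ\Psi_\theta=\chi\circ\Psi$ for all $\theta$ and $c$ is a homomorphism. Finally, let $p,p+t\in W$ and $m<|t|<2m$. By $(**)$, $\theta_{\iota_0}(p+t)-\theta_{\iota_0}(p)$ differs from $\mu t$ by at most $L<\mu$. So its absolute value lies strictly between $\mu m$ and $2\mu m$, which proves~\ref{it:pres}.
\end{proof}

\section{The model}\label{sect:model}

\subsection{The forcing}

Let $\Gamma\coloneqq\aut(\Q,<)$. It acts on $V^\Q$ by permuting the coordinates, and this commutes with the diagonal action of $F$. For a finite $I\subseteq\Q$ let $\ce_I$ be the algebra of all $F$-invariant subsets of $V^\Q$ that depend only on the coordinates in $I$, and let $\ce\coloneqq\bigcup_I\ce_I$. Note that $\ce_I$ is closed under arbitrary unions. The algebra $\ce$ contains the sets
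\[
E_{ij}\coloneqq\{z\mid z_i\text{ is adjacent to }z_j\},\qquad L_{in}\coloneqq\{z\mid\text{bit $n$ of the label of $z_i$ is }1\}.
\]
Let $\cs$ be the monoid of all Boolean endomorphisms $\Xi$ of $\ce$ which commute with $\Gamma$ and satisfy
\[
\Xi(\ce_I)\subseteq\ce_I,\qquad\Xi(L_{in})=L_{in},\qquad\Xi(E_{ij})\supseteq E_{ij}
\]
for all $I,i,j,n$. These are closed conditions on the truth values of the statements $z\in\Xi(P)$. So $\cs$ is compact in the product topology, and each map $\Xi\mapsto\Xi\circ\Xi_0$ is continuous. By Ellis's theorem there is an idempotent $\Upsilon\in\cs$ such that $\cs\Upsilon$ is a minimal left ideal. Put $\cd\coloneqq\Upsilon(\ce)$ and $\cd_I\coloneqq\cd\cap\ce_I$. Then $\Upsilon$ is the identity on $\cd$.

\begin{lemma}\label{lem:undo}
For every $\Xi\in\cs$ there is $\Xi'\in\cs$ with range in $\cd$ such that $\Xi'\Xi$ is the identity on $\cd$.
\end{lemma}

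\begin{proof}
By minimality $\cs\Xi\Upsilon=\cs\Upsilon$, so $\Xi''\Xi\Upsilon=\Upsilon$ for some $\Xi''\in\cs$. Take $\Xi'=\Upsilon\Xi''$.
\end{proof}

We force with $\cd\setminus\{\emptyset\}$, ordered by inclusion. Let $\mathcal{N}$ be the symmetric extension determined by $\Gamma$ and the filter generated by the pointwise stabilisers of finite subsets of $\Q$; see~\cite{jech}. All names below are hereditarily symmetric, and $\Vdash$ refers to truth in $\mathcal{N}$. A finite set $I\subseteq\Q$ \emph{supports} a name if its pointwise stabiliser fixes the name.

\begin{lemma}\label{lem:value}
Let $\varphi$ be a statement about names supported by $I$. Then there is $\|\varphi\|\in\cd_I$ such that a condition forces $\varphi$ if and only if it is contained in $\|\varphi\|$.
\end{lemma}

\begin{proof}
For a condition $p$ let $p^I\in\ce_I$ be the set of all $z$ that agree on $I$ with some element of $p$. Suppose that $p\Vdash\varphi$ and $q\Vdash\neg\varphi$. Choose $\pi\in\Gamma$ which fixes $I$ pointwise and moves the other coordinates used by $q$ away from those used by $p$. Then $\pi q\Vdash\neg\varphi$, so $p\cap\pi q=\emptyset$, and this implies $p^I\cap q^I=\emptyset$. Hence $P\coloneqq\bigcup\{p^I\mid p\Vdash\varphi\}\in\ce_I$ contains every condition that forces $\varphi$ and is disjoint from every condition that forces $\neg\varphi$. As $\Upsilon$ fixes all conditions, the same is true of $\|\varphi\|\coloneqq\Upsilon(P)$.
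\end{proof}

\subsection{The failure of the ultrafilter lemma}

\begin{proposition}\label{prop:notul}
In $\mathcal{N}$ there is a graph which is not 3-colourable although all its finite subgraphs are. In particular, $\ufl$ fails in $\mathcal{N}$.
\end{proposition}

\begin{proof}
For $i\in\Q$ let $\dot x_i$ be the name for a subset of $\omega$ with $\|n\in\dot x_i\|=L_{in}$. We first check that these sets are forced to be distinct. For $a\in V$ let $a^{(n)}$ be $a$ with bit $n$ of the label flipped. Fix a nonprincipal ultrafilter on $\omega$. For $P\in\ce_I$ with $I=\{i_1<\dots<i_k\}$, let the indicator function of $\Xi_0(P)$ be the iterated ultralimit
\[
z\mapsto\lim_{n_1}\cdots\lim_{n_k}\mathbf{1}_P\bigl(z_{i_1}^{(n_1)},\dots,z_{i_k}^{(n_k)}\bigr).
\]
This does not depend on the choice of $I$, and $\Xi_0\in\cs$. If a condition $p$ forced $\dot x_i=\dot x_j$ with $i\neq j$, then $z_i$ and $z_j$ would have equal labels for all $z\in p$. This would give $\Xi_0(p)=\emptyset$, contrary to Lemma~\ref{lem:undo}.

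Join $\dot x_i$ to $\dot x_j$ if $\Upsilon(E_{ij})$ lies in the generic filter. This is a $\Gamma$-invariant name for a graph. For every finite subgraph, the intersection of the sets $\Upsilon(E_{ij})$ over its edges is nonempty, and hence so is the intersection of the sets $E_{ij}$. Therefore the subgraph maps to $V$ and is 3-colourable.

Suppose that $p$ forces $\dot c$ to be a proper 3-colouring. Take $I$ which supports $\dot c$ and satisfies $p\in\cd_I$, and take rationals $i<j$ above $I$. Pick $z\in p$, and pick $n$ greater than the levels of the points of $z|_I$. We may assume that $z_i$ has point $1_n$ and scale $2$, and that $z_j=g_n^3z_i$. Then $z\in E_{ij}\subseteq\Upsilon(E_{ij})$. For some colour $b$ we have $z\in\|\dot c(\dot x_i)=b\|$. This set is $F$-invariant and depends only on $I\cup\{i\}$, and $g_n$ fixes $z|_I$. So it also contains the element obtained from $z$ by putting $z_j$ in place of $z_i$. Applying an element of $\Gamma$ which fixes $I$ and sends $i$ to $j$, we get $z\in\|\dot c(\dot x_j)=b\|$. Thus
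\[
p\cap\Upsilon(E_{ij})\cap\|\dot c(\dot x_i)=b\|\cap\|\dot c(\dot x_j)=b\|
\]
is a condition, and it forces a monochromatic edge. This is a contradiction.
\end{proof}

\subsection{Compactness in the model}

\begin{proposition}\label{prop:compact}
If $(\fa,\fb)$ satisfies all tower conditions, then $K_{(\fa,\fb)}$ holds in $\mathcal{N}$.
\end{proposition}

\begin{proof}
Fix an ordinal $\alpha$. In $\mathcal{N}$, let $\ii$ be the disjoint union of all structures of rank less than $\alpha$ whose finite substructures map to $\fa$. The finite substructures of $\ii$ map to $\fa$ as well, and it suffices to show $\ii\rightarrow\fb$. Note that $\ii$ is defined from parameters in the ground model. Fix a $\Gamma$-invariant set of names whose values include all elements of $\ii$. We treat any other values as isolated elements of $\ii$.

We argue in the ground model. A \emph{variable} is a pair $v=(\nu_v,I_v)$ consisting of one of these names and a finite set that supports it. Let $R$ be a relation symbol or equality, and let $\bar v=(v_1,\dots,v_r)$ be a tuple of variables. We put
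\[
P(R,\bar v)\coloneqq\|(\nu_{v_1},\dots,\nu_{v_r})\in R^\ii\|\in\cd_{I_{v_1}\cup\dots\cup I_{v_r}}.
\]
Then $\pi P(R,\bar v)=P(R,\pi\bar v)$ for $\pi\in\Gamma$. An element of $\Gamma$ that fixes $I_v$ setwise fixes $v$. So the orbit $o(v)$ of $v$ under $\Gamma$ contains exactly one variable with any given second component of size $|I_v|$. We read $z|_I$ as a tuple by listing $I$ in increasing order.

\emph{Step 1: a solution in $\fa$.} We claim that there are functions $y_o$ from finite tuples over $V$ to $A$, one for each orbit $o$, such that
\[
z\in P(R,\bar v)\quad\text{implies}\quad\bigl(y_{o(v_j)}(z|_{I_{v_j}})\bigr)_{j\leq r}\in R^\fa.\tag{$\dagger$}
\]
First fix $z^*\in V^\Q$. Finitely many sets $P(R,\bar v)$ containing $z^*$ intersect in a condition. This condition forces the corresponding tuples into $\ii$, so these finitely many constraints can be satisfied in $\fa$. By compactness there is a map $f$ from the variables to $A$ such that $f(\bar v)\in R^\fa$ whenever $z^*\in P(R,\bar v)$.

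By compactness again, it is enough to satisfy finitely many instances of $(\dagger)$. They involve finitely many orbits and a finite nonempty set $V_0\subseteq V$. Choose finite sets $Q_0<Q_1<\cdots$ of rationals and a point $z^*$ that maps each $Q_n$ bijectively onto $V_0$, and take $f$ for $z^*$. A tuple $\bar a\in V_0^l$ and numbers $n_1<\dots<n_l$ determine a set $I$ with one element in each $Q_{n_i}$ and with $z^*|_I=\bar a$. Let $y_o(\bar a)$ be the value of $f$ on the variable in $o$ with second component $I$, if there is one. By Ramsey's theorem there is an infinite set of numbers $n$ within which these values do not depend on $n_1,\dots,n_l$. Given one of our instances $(R,\bar v,z)$, some $\pi\in\Gamma$ moves its coordinates into distinct blocks $Q_n$ with $n$ in this set, in such a way that $\pi z$ agrees with $z^*$ on them. Then $z^*\in P(R,\pi\bar v)$, and the instance follows.

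\emph{Step 2: an invariant solution in $\fb$.} Consider the directed set of all finite collections of the following data: a subset $V_0\subseteq V$, some orbits $o$, and some pairs $(P,I)$ with $P\in\ce_I$. Given such a collection, let $k$ bound the sizes of the index sets involved, and let $\chi$ record which of the chosen sets $P$ a tuple belongs to. Proposition~\ref{prop:invariant}, applied to $\chi$ and the chosen $y_o$, gives maps $\Psi$ and $s_o$. Extend them arbitrarily, and define by limits over all collections
\[
\mathbf{1}_{\Xi(P)}(z)\coloneqq\lim\mathbf{1}_P(\Psi\circ z),\qquad s_v(z)\coloneqq\lim s_{o(v)}(z|_{I_v}).
\]
The map $\Xi$ respects the Boolean operations and commutes with $\Gamma$. By items~\ref{it:pres} and~\ref{it:inv} of the proposition, $\Xi\in\cs$ and $s_v^{-1}(b)\in\ce_{I_v}$ for all $b\in B$. Clearly $s_{\pi v}(\pi z)=s_v(z)$.

Let $z\in\Xi(P(R,\bar v))$. For almost all collections $\Psi\circ z$ lies in $P(R,\bar v)$, and then so does $\Psi'\circ z$ whenever $\chi\circ\Psi'=\chi\circ\Psi$ on $V_0^{\leq k}$. By $(\dagger)$ and item~\ref{it:sol} we obtain $(s_{v_1}(z),\dots,s_{v_r}(z))\in R^\fb$.

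\emph{Step 3: undoing the distortion.} Take $\Xi'$ from Lemma~\ref{lem:undo} and put $D_{v,b}\coloneqq\Xi'(s_v^{-1}(b))\in\cd$. For each $v$ these sets are disjoint and cover $V^\Q$, and $\pi D_{v,b}=D_{\pi v,b}$. If $(b_1,\dots,b_r)\notin R^\fb$, then by Step 2
\[
P(R,\bar v)\cap\bigcap_jD_{v_j,b_j}=\Xi'\Bigl(\Xi(P(R,\bar v))\cap\bigcap_js_{v_j}^{-1}(b_j)\Bigr)=\emptyset.
\]
Consider the name which contains the ordered pair of $\nu_v$ and $\check b$ under the condition $D_{v,b}$, for all $v,b$ with $D_{v,b}\neq\emptyset$. It is fixed by $\Gamma$, so it is hereditarily symmetric. By the displayed equation for equality, it names a function. By the same equation for the relation symbols, this function is a homomorphism from $\ii$ to $\fb$.
\end{proof}

Templates and tower conditions are finite objects, so they are the same in $\mathcal{N}$ as in the ground model, up to isomorphism. Thus Propositions~\ref{prop:notul} and~\ref{prop:compact} prove Theorem~\ref{thm:main}\ref{it:easy}.

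\begin{proof}[Proof of Corollary~\ref{cor:provable}]
If a template violates some $\Sigma_W$, then $\zf$ verifies this by a finite computation, and Theorem~\ref{thm:main}\ref{it:hard} applies. Conversely, suppose that $\zf$ derives $\ufl$ from the principles of some templates, finitely many without loss of generality. By Propositions~\ref{prop:notul} and~\ref{prop:compact}, $\zfc$ proves that one of these templates violates a tower condition. This is a $\Sigma^0_1$ sentence. So $\zf$ proves it too, and therefore it is true.
\end{proof}

\section{Applications}\label{sect:appl}

\begin{proof}[Proof of Theorem~\ref{thm:appl}\ref{it:apphard}]
Suppose that $(\fa,\fb)$ satisfies all tower conditions. The Siggers identity is one of them. Let $c_M\colon\fa[\ch_M]\rightarrow\fb$ be invariant homomorphisms, and write $\theta_t=\theta(1_1+t)$.

For $\theta\in\Theta_1$ the three bits $e_t(\theta)\coloneqq\lfloor\theta_t/2\rfloor\bmod2$ with $t=0,1,2$ are not all equal. Index six argument places by the nonconstant triples of bits, and let
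\[
f(a)\coloneqq c_1\bigl(\theta\mapsto a(e_0(\theta),e_1(\theta),e_2(\theta))\bigr).
\]
Then $f$ is a polymorphism. Since $g_1e_t=e_{t+1}$, it satisfies the Ol\v{s}\'{a}k identities.

If $\fa$ is a graph with a cycle of length $2M+1$, identify this cycle with $\Z_{2M+1}$ so that adjacent vertices differ by $\pm M$. The element $a\colon\theta\mapsto\theta_0\bmod(2M+1)$ of $\fa[\ch_M]$ is adjacent to $g_1a$. So $\fb$ has a loop at $c_M(a)$.
\end{proof}

For the second part we use a theorem of Ol\v{s}\'{a}k~\cite{olsak}. The \emph{loop condition} of a finite digraph with edges $(u_1,u_1'),\dots,(u_m,u_m')$ is the identity $t(u_1,\dots,u_m)\approx t(u_1',\dots,u_m')$. His theorem says that the loop conditions of loopless strongly connected digraphs whose cycle lengths have greatest common divisor $1$ are all equivalent, in arbitrary algebras. The Siggers identity is the loop condition of $K_3$.

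\begin{proof}[Proof of Theorem~\ref{thm:appl}\ref{it:appeasy}]
Let $W\subseteq U_1\cup\dots\cup U_n$ be finite, and take $e\geq1$ with $|\tau|\leq e$ on $W$. Let $Y$ be the set of proper 3-colourings of the path $-e,\dots,e$. Regard each of them as an edge from the word of its first $2e$ colours to the word of its last $2e$ colours. This digraph is loopless and strongly connected, and it has cycles of lengths $2$ and $3$. So $\fs$ has a polymorphism $t\colon\fs^Y\rightarrow\fs$ satisfying its loop condition. If $a\colon Y\rightarrow S$ depends only on some set of positions of the path, then $t(a)$ does not change when these positions are shifted inside the path.

Applying $t$ in one coordinate after another gives a polymorphism $\fs^{Y^n}\rightarrow\fs$ which has this property in each coordinate separately. Send $(x_1,\dots,x_n)\in Y^n$ to the element of $X_W$ which maps $p\in W\cap U_i$ to $x_i(\tau(p))$. Each $g\in F$ changes $\tau$ by a constant on each level, so the resulting minor $\fs^{X_W}\rightarrow\fs$ satisfies $\Sigma_W$. Composing it with $\fa\rightarrow\fs$ and $\fs\rightarrow\fb$ shows that $(\fa,\fb)$ satisfies $\Sigma_W$.

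The structures $\ft$ and $H_2$ have domain $\{0,1\}$. Their relations consist of the triples with exactly one $1$ and of the nonconstant triples, respectively. As is well known~\cite{bbko}, $\ft\rightarrow(\Z;\,x+y+z=1)\rightarrow H_2$, by inclusion and by testing positivity. The middle structure has the Siggers polymorphism $(x_1,\dots,x_6)\mapsto x_4+x_5-x_2$.
\end{proof}

For templates of the form $(\fa,\fa)$, Theorem~\ref{thm:appl} shows that the Siggers identity alone implies all tower conditions. In general no finite number of them suffices.

\begin{example}\label{ex:sets}
Let $n\geq2$. Let $\fa$ have domain $\{0,\dots,n\}$ and, as relations, the graphs of all maps $\sigma\colon A\rightarrow A$. Let $\fb$ consist of the nonempty proper subsets of $A$, with the graphs of the maps $S\mapsto\sigma(S)$. For $2\leq l\leq n$ the map $(a_1,\dots,a_l)\mapsto\{a_1,\dots,a_l\}$ is a cyclic polymorphism, and it satisfies $\Sigma_W$ if $l=|X_W|$.

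Let $c\colon\fa[\clop(X)]\rightarrow\fb$ be a homomorphism, so that $c(\sigma\circ a)=\sigma(c(a))$. Call a clopen set $C$ \emph{large} if $1\in c(\mathbf{1}_C)$. Then $i\in c(a)$ if and only if $a^{-1}(i)$ is large. It follows that the clopen sets which are not large form a proper ideal, and that there are no $n+1$ disjoint large sets. Hence the points all of whose clopen neighbourhoods are large form a nonempty finite set. But every orbit of $F$ on $X$ is infinite, since $g_mx$ first differs from $x$ in level $m$. So $c$ is not invariant, and $K_{(\fa,\fb)}$ is equivalent to $\ufl$.
\end{example}

As $\ufl$ implies choice for families of finite sets, the example also answers Questions 6.5 and 6.6 of~\cite{bodor}: a template can have a cyclic polymorphism of any prescribed prime arity while its compactness principle implies all finite choice axioms.

\section{Conclusion and open problems}\label{sect:open}

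The tower conditions separate the promise compactness principles of maximal strength from all others, and one model of $\zf$ witnesses this. By Example~\ref{ex:sets} the size of the first violated condition cannot be bounded independently of the template.

\begin{question}
Is it decidable whether a given template satisfies all tower conditions?
\end{question}

When $\fa=\fb$, the dividing line is that of the CSP dichotomy. Bodor~\cite{bodor} asks how the strength of $K_{(\fa,\fb)}$ is related to the complexity of the PCSP in general. One half of his question now takes the following form, which no longer mentions set theory.

\begin{question}
Is the PCSP over $(\fa,\fb)$ NP-hard whenever $(\fa,\fb)$ violates some tower condition?
\end{question}

Finally, our symmetric extension uses finite supports.

\begin{question}
Is there a model as in Theorem~\ref{thm:main}\ref{it:easy} which also satisfies the axiom of dependent choice?
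\end{question}

\end{document}
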